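\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}

\title[Homogeneous stationary Navier--Stokes solutions]{A short existence proof for homogeneous stationary Navier--Stokes solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge4$, a locally Lipschitz force of degree $-3$ admits a classical stationary Navier--Stokes solution of degree $-1$ on $\R^n\setminus\{0\}$, and this solution is unique when the force is small. The theorem is due to Bang, Gui, Liu, Wang, and Xie for $n\le16$, and to Gui, Liu, Wang, and Xie and, independently, Ma in higher dimensions. We give a short self-contained proof for all $n\ge4$. It rests on one Hardy-type inequality, applied twice. With the speed as potential, the inequality bounds the positive part of the Bernoulli function. With the Bernoulli function as potential, it leads to a pointwise bound for the velocity. No auxiliary flux field and no regularity criterion for the Navier--Stokes equations are needed.
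\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

The subject of this note is the steady Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \diver u=0
 \qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
We say that $g$ has \emph{degree} $d$ if $g(\lambda x)=\lambda^dg(x)$ for all $\lambda>0$ and $x\ne0$. Scaling singles out the degrees $-1$, $-2$, $-3$ for $u$, $p$, $f$. By a \emph{homogeneous solution} we mean a solution $(u,p)\in C^2\times C^1$ of \eqref{eq:NS} with these degrees. The problem is to find one for a force of any size.

Without homogeneity, the theory of regular solutions for large forces in dimensions above four begins with Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR94b,FR95} and Struwe \cite{Struwe}. It is built on upper bounds for the Bernoulli function
\[
 H=p+\tfrac12|u|^2.
\]
On $\R^n$, Li and Yang \cite{LY} reached the range $5\le n\le15$, and Wang and Yang \cite{WY} recently removed the upper limit.

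Unforced homogeneous solutions were classified by \v{S}ver\'ak \cite{Sverak}; see also Tsai \cite{Tsai}. For large forces, Shi \cite{Shi} found weak solutions when $n=4$. Bang, Gui, Liu, Wang, and Xie \cite{B} proved the theorem below for $4\le n\le16$. The remaining dimensions were settled independently by Gui, Liu, Wang, and Xie \cite{GLWX} and by Ma \cite{Ma}. We write $S$ for the unit sphere of $\R^n$, and $\|f\|_{\Lip(S)}$ for the supremum norm plus the Lipschitz seminorm on $S$.

\begin{theorem}[\cite{B,GLWX,Ma}]\label{thm:main}
Let $n\ge4$, and let $f$ be a locally Lipschitz vector field of degree $-3$ on $\R^n\setminus\{0\}$.
\begin{enumerate}
\item System \eqref{eq:NS} has a homogeneous solution. Every homogeneous solution satisfies
\[
 \|u\|_{C^{2,\alpha}(S)}+\|p\|_{C^{1,\alpha}(S)}\le C\bigl(n,\alpha,\|f\|_{\Lip(S)}\bigr),
 \qquad 0<\alpha<1,
\]
and is smooth on $\R^n\setminus\{0\}$ if $f$ is.
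\item There is $\varepsilon_n>0$ such that, for $\|f\|_{\Lip(S)}\le\varepsilon_n$, the system has only one $C^2$ velocity of degree $-1$ and only one corresponding pressure of degree $-2$.
\end{enumerate}
\end{theorem}

The proofs in \cite{GLWX,Ma} adapt the method of \cite{WY}. They express the source $|f||u|$ in the equation for $H$ through the divergence of an auxiliary field. This field is estimated through BMO in \cite{GLWX}, and through a dyadic decomposition of the spherical Green function in \cite{Ma}. The outcome is a bound for $H_+=\max\{H,0\}$ in $L^\theta(S)$, where
\[
 \theta=\frac{(n-1)(n-2)}{2(n-3)}>\frac n2.
\]
A second stage must then turn this into a pointwise bound for $u$. For that stage, \cite{GLWX} follows \cite{B}, while \cite{Ma} quotes the criterion \cite[Proposition 2.3]{LY}. The criterion is itself deduced from a decay estimate in \cite{FR94b} and the $\varepsilon$-regularity theorem of Tian and Xin \cite{TX}. Both papers take the low dimensions from earlier work.

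Here a single device carries out both stages. Put
\[
 K=1+\|f\|_{\Lip(S)}+\|H_+\|_{L^\theta(S)}+\|u\|_{L^2(S)}^2 .
\]
The weighted pressure identity bounds the local Newtonian potentials of $|u|$ and $|H|$. It follows that
\[
 \int|u|\,z^2\le CK^{1/2}\int|\nabla z|^2,
 \qquad
 \int|H|\,z^2\le CK\int|\nabla z|^2
\]
for $z$ supported in a fixed annulus. Taking $z$ to be a power of $H_+$ in the first inequality controls the source $|f||u|$ directly, and yields a bound for $K$. Taking $z$ to be a weighted multiple of $u$ in the second controls the cubic term of the local energy identity, and yields
\[
 \sup_{\omega\in S}\int_{|x-\omega|<1/4}\frac{|u(x)|^2}{|x-\omega|^{n-2+\delta}}\,dx\le C
\]
for some $\delta>0$ depending only on $n$ and the size of $f$. Since the exponent exceeds the scale-invariant value $n-2$, the Stokes integral equation now bounds $\sup_S|u|$.

Several ingredients are borrowed, although we include their proofs. Lemma~\ref{lem:energy}, the exponent $\theta$, and the power of $H_+$ used as a test function come from \cite{B}; that test is traced in \cite{GLWX} to \cite{Tsai}. The identity behind Lemma~\ref{lem:weighted} is due to Frehse and R\r{u}\v{z}i\v{c}ka, and its endpoint case is also used in \cite{WY,GLWX}. The idea of feeding weighted bounds for $H$ into a weighted energy identity is theirs as well. Proposition~\ref{prop:gain} takes the place of their hole-filling decay estimate \cite{FR94b}. Lemma~\ref{lem:hardy} uses the standard positive-solution argument for Schr\"odinger forms with Kato-type potentials (see \cite{AS} for this class), and Proposition~\ref{prop:sup} uses Hedberg's splitting \cite{Hedberg}. Our contribution is the twofold use of Lemma~\ref{lem:hardy} and the resulting direct route to the supremum bound. The only results we quote are textbook ones: the inequalities of Hardy and Sobolev, de Rham's lemma, linear potential and regularity theory, and Schaefer's fixed point theorem.

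Section~\ref{sec:apriori} contains the integral estimates. Section~\ref{sec:proof} derives the supremum bound and Theorem~\ref{thm:main}. The whole-space problem, which is also treated in \cite{Ma}, is not considered here.

\section{A priori bounds for homogeneous solutions}\label{sec:apriori}

Let $n\ge4$, let $f$ be as in Theorem~\ref{thm:main}, and put $F=\|f\|_{\Lip(S)}$. Then $|f|\le F|x|^{-3}$ and $|\diver f|\le CF|x|^{-4}$ almost everywhere. We write $\|\cdot\|_q$ for the norm of $L^q(S)$ and $g_\pm=\max\{\pm g,0\}$. The symbol $\nabla$ is the full Euclidean gradient, even in integrals over $S$, and repeated indices are summed. Constants $C$ depend only on $n$. Constants $C_\Lambda$ may also depend on an upper bound $\Lambda$ for $F$.

\begin{lemma}[The pressure]\label{lem:pressure}
If a $C^2$ field $u$ of degree $-1$ solves \eqref{eq:NS} with some pressure, then it does so with exactly one pressure of degree $-2$.
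\end{lemma}

\begin{proof}
By \eqref{eq:NS}, $\nabla p$ is continuous and has degree $-3$. Hence $p$ has a limit along each ray. Its oscillation on $\{|x|=R\}$ is $O(R^{-2})$, so these limits agree. After subtracting their common value we have
\[
 p(x)=-\int_1^\infty x\cdot(\nabla p)(tx)\,dt=-\tfrac12\,x\cdot\nabla p(x),
\]
which has degree $-2$. Two pressures differ by a constant, and a constant of degree $-2$ is zero.
\end{proof}

For the rest of the section $(u,p)$ is a homogeneous solution. We set $w=x\cdot u$, a function of degree $0$.

\begin{lemma}[Scalar equations]\label{lem:scalar}
On $\R^n\setminus\{0\}$,
\begin{align}
 \diver(wu-\nabla w)&=2H+x\cdot f,\label{eq:w}\\
 \diver\bigl(Hu-\tfrac12\nabla|u|^2\bigr)&=f\cdot u-|\nabla u|^2,\label{eq:local-energy}\\
 -\Delta H+u\cdot\nabla H&\le f\cdot u-\diver f\quad\text{in distributions}.\label{eq:bernoulli}
\end{align}
\end{lemma}

\begin{proof}
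Multiply the momentum equation by $x$, and use $x\cdot\Delta u=\Delta w$, $x\cdot(u\cdot\nabla)u=u\cdot\nabla w-|u|^2$, and $x\cdot\nabla p=-2p$. This gives \eqref{eq:w}. Multiplying by $u$ instead gives \eqref{eq:local-energy}. The divergence of the momentum equation is $-\Delta p=\partial_iu_j\partial_ju_i-\diver f$. Adding it to \eqref{eq:local-energy} proves \eqref{eq:bernoulli}, since $\partial_iu_j\partial_ju_i\le|\nabla u|^2$.
\end{proof}

Define
\[
 h=F+\|H_+\|_\theta,\qquad K=1+h+\|u\|_2^2 .
\]

\begin{lemma}[Energy on the sphere]\label{lem:energy}
We have
\[
 \|H\|_1\le Ch,\qquad
 \|u\|_2^2\le\|\nabla u\|_2^2\le CF^2+C(n-4)h^{3/2}.
\]
In particular, $\|H\|_1+\|p\|_1\le CK$.
\end{lemma}

\begin{proof}
For a locally Lipschitz field $X$ of degree $d$, the divergence theorem on an annulus gives
\[
 \int_S\diver X=(n-1+d)\int_SX\cdot x .
\]
We use this three times. For $X=wu-\nabla w$, equation \eqref{eq:w} gives $(n-2)\|w\|_2^2=\int_S(2H+x\cdot f)$. Therefore
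\[
 \|w\|_2^2+\|H\|_1\le Ch.
\]
The field $X=\frac12w_+^2u-w_+\nabla w$ has degree $-1$, satisfies $X\cdot x=\frac12w_+^3\ge0$, and has divergence $w_+(2H+x\cdot f)-|\nabla w_+|^2$. Hence $\int_Sw_+(2H+x\cdot f)\ge0$. As $\theta>2$, it follows that
\[
 -\int_SHw\le\frac F2\int_Sw_++\int_SH_+w_-\le Ch\|w\|_2\le Ch^{3/2}.
\]
Finally, the field in \eqref{eq:local-energy} has degree $-3$ and $X\cdot x=Hw+|u|^2$. Thus
\[
 \|\nabla u\|_2^2+(n-4)\|u\|_2^2=\int_Sf\cdot u-(n-4)\int_SHw
 \le CF\|u\|_2+C(n-4)h^{3/2}.
\]
On $S$ we have $|u|=|(x\cdot\nabla)u|\le|\nabla u|$, so Young's inequality finishes the proof.
\end{proof}

We now localize. Given $\omega\in S$, write $r=|x-\omega|$ and
\[
 B=\{r<\tfrac12\}\subset A=\{\tfrac12<|x|<\tfrac32\}.
\]
By homogeneity, Lebesgue norms on $A$ are comparable to those on $S$. Fix a smooth cutoff $\zeta=\zeta(r)\in[0,1]$ with $\zeta=1$ for $r\le1/4$ and $\zeta=0$ for $r\ge1/3$. For $a<n$ define the finite quantities
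\[
 U_a=\int_B\zeta^2\frac{|u|^2}{r^a}\,dx,\qquad
 J_a=\int_B\zeta^2\frac{|H|}{r^a}\,dx .
\]
All bounds for them will be uniform in $\omega$.

\begin{lemma}[Weighted pressure estimates]\label{lem:weighted}
For $0\le\delta\le n^{-2}$,
\begin{equation}\label{eq:weighted}
 U_{n-3}\le CK,\qquad
 J_{n-2+\delta}\le CK+\delta\,U_{n-2+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n-3\le a\le n-2+n^{-2}$, and put $e=(x-\omega)/r$. We test the momentum equation with $X=\zeta^2r^{1-a}e\in W_0^{1,1}(B)$. Its gradient is the symmetric matrix
\[
 \nabla X=\zeta^2r^{-a}(I-a\,e\otimes e)+2\zeta\zeta'r^{1-a}e\otimes e,
\]
whose second term is bounded. By this symmetry and $\diver u=0$, the viscous term contributes nothing. What remains is
\[
 -\int_B(u\otimes u+pI):\nabla X=\int_Bf\cdot X .
\]
The force term and the term containing $\zeta'$ are bounded by $C(F+\|u\|_2^2+\|p\|_1)\le CK$. Substituting $p=H-\frac12|u|^2$, we find
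\[
 \int_B\frac{\zeta^2}{r^a}\Bigl(\frac{n-2-a}2|u|^2+a(u\cdot e)^2-(n-a)H\Bigr)dx\le CK .
\]
The exponent $\theta'$ conjugate to $\theta$ satisfies
\[
 \frac n{\theta'}=n-2+\frac4{(n-1)(n-2)}>n-2+n^{-2},
\]
so H\"older's inequality gives $\int_BH_+r^{-a}\le C\|H_+\|_\theta$. Since $-H=|H|-2H_+$, we conclude that
\[
 \frac{n-2-a}2\,U_a+(n-a)J_a\le CK .
\]
Take $a=n-3$ and $a=n-2+\delta$.
\end{proof}

\begin{lemma}[Two Hardy-type inequalities]\label{lem:hardy}
Every scalar or vector function $z\in H_0^1(A)$ satisfies
\begin{align}
 \int_A(1+|u|)\,|z|^2&\le CK^{1/2}\int_A|\nabla z|^2,\label{eq:hardy-u}\\
 \int_A|H|\,|z|^2&\le CK\int_A|\nabla z|^2.\label{eq:hardy-H}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:weighted} with $\delta=0$ and the Cauchy--Schwarz inequality,
\[
 \int_{r<1/4}\frac{|H|}{r^{n-2}}\le CK,\qquad
 \int_{r<1/4}\frac{|u|}{r^{n-2}}\le U_{n-3}^{1/2}\Bigl(\int_Br^{1-n}\Bigr)^{1/2}\le CK^{1/2}.
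\]
Let $(V,N)$ be either $(|H|,K)$ or $(|u|,K^{1/2})$. We may assume $V\not\equiv0$. Consider the Newtonian potential
\[
 W(y)=\frac1{(n-2)|S|}\int_A\frac{V(x)}{|x-y|^{n-2}}\,dx .
\]
For $y\in A$, the region $|x-y|<|y|/4$ contributes at most $CN$, by homogeneity and the preceding bounds with $\omega=y/|y|$. The rest contributes at most $C\int_AV\le CN$. Thus $0<W\le CN$ on $A$.

Since $V$ is bounded on $A$, the function $W$ is $C^1$ and solves $-\Delta W=V$ weakly there. For scalar $z\in C_c^\infty(A)$, testing with $z^2/W$ gives
\[
 \int_A\frac VW\,z^2
 =\int_A\Bigl(2\nabla z\cdot\frac{z\nabla W}W-\Bigl|\frac{z\nabla W}W\Bigr|^2\Bigr)
 \le\int_A|\nabla z|^2 .
\]
Hence $\int_AVz^2\le CN\int_A|\nabla z|^2$. This extends to $H_0^1(A)$ by density, and to vector functions componentwise. The summand $1$ in \eqref{eq:hardy-u} is covered by Poincar\'e's inequality, because $K\ge1$.
\end{proof}

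The first of these inequalities bounds $K$.

\begin{proposition}[The Bernoulli bound]\label{prop:head}
If $n\ge5$ and $F\le\Lambda$, then $K\le C_\Lambda$ and $\|u\|_2^2\le C_\Lambda F$.
\end{proposition}

\begin{proof}
Put $\beta=(n-2)/2>1$ and $z=H_+^{\beta/2}$, and fix a nonzero radial function $0\le\eta\in C_c^\infty(A)$. Test \eqref{eq:bernoulli} with the nonnegative Lipschitz function $\eta\,[(H_++\varepsilon)^{\beta-1}-\varepsilon^{\beta-1}]$. The term in which both derivatives fall on $H$ equals $4(\beta-1)\beta^{-2}\int\eta|\nabla(H_++\varepsilon)^{\beta/2}|^2$, and all other terms converge as $\varepsilon\downarrow0$. By lower semicontinuity and homogeneity, $z\in H^1_{\rm loc}(\R^n\setminus\{0\})$, and
\[
 \frac{4(\beta-1)}{\beta^2}\int_A\eta|\nabla z|^2
 +\frac1\beta\int_A\nabla\eta\cdot\bigl(\nabla(H_+^\beta)-H_+^\beta u\bigr)
 \le CF\int_A\eta\,(1+|u|)H_+^{\beta-1}.
\]
The field $\nabla(H_+^\beta)-H_+^\beta u$ has degree $-2\beta-1=1-n$. In polar coordinates the second integral is therefore a multiple of $\int_0^\infty\eta'=0$. Writing $D=\|\nabla z\|_2^2$, we obtain
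\[
 D\le CF\int_S(1+|u|)H_+^{\beta-1}.
\]

Because $z$ has degree $-\beta$, we have $|\nabla z|^2=|\nabla_Sz|^2+\beta^2z^2$ on $S$. So $D$ is comparable to $\|z\|_{H^1(S)}^2$, and \eqref{eq:hardy-u} applied to $\eta z$ gives $\int_S(1+|u|)z^2\le CK^{1/2}D$. Also $\int_S(1+|u|)\le CK^{1/2}$. By H\"older's inequality,
\[
 D\le CF\Bigl(\int_S(1+|u|)z^2\Bigr)^{1-1/\beta}\Bigl(\int_S(1+|u|)\Bigr)^{1/\beta}
 \le CFK^{1/2}D^{1-1/\beta}.
\]
The Sobolev inequality on $S$ now yields
\[
 \|H_+\|_\theta=\|z\|_{2(n-1)/(n-3)}^{2/\beta}\le CD^{1/\beta}\le CFK^{1/2}.
\]
Thus $h\le CFK^{1/2}$, and Lemma~\ref{lem:energy} gives
\[
 K\le C(1+F^2+h^{3/2})\le C(1+F^2+F^{3/2}K^{3/4}).
\]
It follows that $K\le C_\Lambda$. Then $h\le C_\Lambda F$, and Lemma~\ref{lem:energy} gives the bound for $\|u\|_2^2$.
\end{proof}

The second inequality takes us past the scale-invariant weight.

\begin{proposition}[A weighted bound for the velocity]\label{prop:gain}
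Let $n\ge4$ and $F\le\Lambda$. There is $\delta=\delta(n,\Lambda)\in(0,1)$ such that
\begin{equation}\label{eq:gain}
 \sup_{\omega\in S}U_{n-2+\delta}\le C_\Lambda,\qquad \|u\|_2^2\le C_\Lambda F .
\end{equation}
\end{proposition}

\begin{proof}
If $n=4$, Lemma~\ref{lem:energy} and the Sobolev inequality on $S$ give $\|u\|_6\le CF$. Since $r^{-5/2}\in L^{3/2}(B)$, H\"older's inequality proves \eqref{eq:gain} with $\delta=1/2$.

Let $n\ge5$. The second bound is in Proposition~\ref{prop:head}. For the first, test \eqref{eq:local-energy} with $\phi^2$, where $\phi\in C_c^\infty(B)$, to get
\begin{equation}\label{eq:caccioppoli}
 E:=\int_B|\nabla(\phi u)|^2
 =\int_B|u|^2|\nabla\phi|^2+2\int_BH\,\phi u\cdot\nabla\phi+\int_B\phi^2f\cdot u .
\end{equation}
As $u$, $\nabla u$, $H$, and $f$ are bounded on $B$, this remains true for $\phi\in H_0^1(B)$. We choose
\[
 \phi=\zeta r^{1-a/2},\qquad a=n-2+\delta,\qquad 0<\delta\le n^{-2}.
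\]
Then $|\nabla\phi|^2\le\frac14(a-2)^2\zeta^2r^{-a}+C$, and Hardy's inequality reads
\[
 U_a=\int_B\frac{|\phi u|^2}{r^2}\le\frac4{(n-2)^2}\,E .
\]
Since $a-2\le n-3$, the first term on the right of \eqref{eq:caccioppoli} is at most $\bigl(\frac{n-3}{n-2}\bigr)^2E+CK$. The last is at most $CF\|\phi\|_{L^2(B)}\|\phi u\|_{L^2(B)}\le CKE^{1/2}$. For the middle term we apply \eqref{eq:hardy-H} to $z=\phi u$:
\[
 \Bigl|\int_BH\,\phi u\cdot\nabla\phi\Bigr|
 \le\Bigl(\int_B|H||\phi u|^2\Bigr)^{1/2}\Bigl(\int_B|H||\nabla\phi|^2\Bigr)^{1/2}
 \le C(KE)^{1/2}(J_a+K)^{1/2}.
\]
Absorbing $E$ gives $E\le CK(J_a+K)$. Together with \eqref{eq:weighted}, this shows that
\[
 U_a\le CK^2+CK\delta\,U_a ,
\]
with $C$ independent of $\delta$. We know that $K\le C_\Lambda$, so we can fix $\delta=\delta(n,\Lambda)$ with $CK\delta\le1/2$. Since $U_a$ is finite, the last term can be absorbed.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

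Let $\cX$ be the Banach space of continuous vector fields of degree $-1$ on $\R^n\setminus\{0\}$, with norm $\|u\|_\infty=\max_S|u|$. The Stokes fundamental tensor
\[
 \cG_{ij}(x)=\frac1{2|S|}\Bigl(\frac{\delta_{ij}}{(n-2)|x|^{n-2}}+\frac{x_ix_j}{|x|^n}\Bigr)
\]
satisfies $\partial_i\cG_{ij}=0$, and $\cG*(-\Delta\varphi)=\varphi$ for divergence-free $\varphi\in C_c^\infty(\R^n)$. For $u,v\in\cX$ define
\[
 \cQ(u,v)_i=-(\partial_k\cG_{ij})*(u_kv_j),\qquad Tu=\cG*f+\cQ(u,u).
\]
Since $n\ge4$, these convolutions converge absolutely away from the origin. They define fields of degree $-1$.

We use the classical H\"older estimates for potentials (compare \cite[Chapter 4]{GT} and \cite[Chapter IV]{Galdi}). Let $0<\alpha<1$ and $m\ge0$. Convolution with a kernel that is smooth off the origin and has degree $1-n$ maps $L^\infty$ boundedly into $C^{0,\alpha}_{\rm loc}$, and $C^{m,\alpha}$ boundedly into $C^{m+1,\alpha}_{\rm loc}$, for densities supported in a fixed ball. Apply this to $\nabla\cG$, after splitting the density with a cutoff equal to one near $S$. The part supported away from $S$ has a potential that is smooth near $S$. With all norms taken on $S$ and $c=c(n,m,\alpha)$, we get
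\begin{equation}\label{eq:potential}
\begin{gathered}
 \|\cG*f\|_{C^{m+2,\alpha}}\le c\|f\|_{C^{m,\alpha}},\qquad
 \|\cQ(u,v)\|_{C^{0,\alpha}}\le c\|u\|_\infty\|v\|_\infty,\\
 \|\cQ(u,v)\|_{C^{m+1,\alpha}}\le c\|u\|_{C^{m,\alpha}}\|v\|_{C^{m,\alpha}}.
\end{gathered}
\end{equation}
In particular, $T:\cX\to\cX$ is continuous and compact.

\begin{lemma}[The integral equation]\label{lem:integral}
A field $u\in\cX$ is the velocity of a homogeneous solution if and only if $u=Tu$. In that case $\|u\|_{C^{2,\alpha}(S)}+\|p\|_{C^{1,\alpha}(S)}$ is bounded in terms of $n$, $\alpha$, and upper bounds for $F$ and $\|u\|_\infty$. The solution is smooth if $f$ is.
\end{lemma}

\begin{proof}
For any $u\in\cX$, Fubini's theorem shows that $v=Tu$ is divergence free in distributions on $\R^n$ and that
\begin{equation}\label{eq:weak}
 -\int_{\R^n}v\cdot\Delta\varphi=\int_{\R^n}\bigl(f\cdot\varphi+u_ku_j\partial_k\varphi_j\bigr)
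 \quad\text{for all divergence-free }\varphi\in C_c^\infty(\R^n).
\end{equation}

Suppose that $u$ is the velocity of a homogeneous solution. Then both statements also hold with $v=u$, since integration by parts over $\{|x|>\varepsilon\}$ leaves boundary terms of size $O(\varepsilon^{n-3})$. By de Rham's lemma, $\Delta(u-Tu)=\nabla q$ on $\R^n$ for some distribution $q$. Taking the divergence gives $\Delta q=0$. So $u-Tu$ is biharmonic, hence smooth, on all of $\R^n$. Having degree $-1$, it vanishes.

Conversely, suppose that $u=Tu$. Applying \eqref{eq:potential} three times bounds $u$ successively in $C^{0,\alpha}(S)$, $C^{1,\alpha}(S)$, and $C^{2,\alpha}(S)$. By \eqref{eq:weak} and de Rham's lemma, $u$ solves \eqref{eq:NS} with some pressure, which we normalize by Lemma~\ref{lem:pressure}. The identities $\nabla p=f+\Delta u-(u\cdot\nabla)u$ and $p=-\frac12x\cdot\nabla p$ then bound $p$ in $C^{1,\alpha}(S)$. For smooth $f$ the iteration continues indefinitely.
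\end{proof}

\begin{proposition}[The supremum bound]\label{prop:sup}
If $F\le\Lambda$, every homogeneous solution satisfies $\|u\|_\infty\le C_\Lambda F$.
\end{proposition}

\begin{proof}
Choose $\omega\in S$ with $|u(\omega)|=M:=\|u\|_\infty$, and let $r=|x-\omega|$. Lemma~\ref{lem:integral} gives $M\le CF+C\int_{\R^n}|u|^2r^{1-n}$. We split this integral at $r=\rho\le1/4$ and at $r=1/4$. The inner part is at most $C\rho M^2$. The outer part is at most
\[
 C\|u\|_2^2\int_0^\infty t^{n-3}(1+t)^{1-n}\,dt\le C\|u\|_2^2 .
\]
With the choice $\rho=c_n/(1+M)$, where $c_n>0$ is small, the inner part is absorbed on the left. Using \eqref{eq:gain} for the outer part, we arrive at
\begin{equation}\label{eq:split}
 M\le C_\Lambda F+C\int_{\rho<r<1/4}\frac{|u|^2}{r^{n-1}}\,dx .
\end{equation}
By \eqref{eq:gain}, the last integral is at most $\rho^{\delta-1}U_{n-2+\delta}\le C_\Lambda(1+M)^{1-\delta}$. Hence $M\le C_\Lambda$.

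It follows that $1/\rho\le C_\Lambda$. The same integral is therefore also at most $C\rho^{1-n}\|u\|_2^2\le C_\Lambda F$, and \eqref{eq:split} gives $M\le C_\Lambda F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(1) Existence and regularity.} Schaefer's theorem \cite[Theorem 11.3]{GT} says that a continuous compact map $T$ of a Banach space into itself has a fixed point, provided the solutions of $u=tTu$ with $0<t\le1$ form a bounded set. If $u=tTu$, then $v=tu$ satisfies
\[
 v=\cG*(t^2f)+\cQ(v,v).
\]
By Lemma~\ref{lem:integral}, $v$ is the velocity of a homogeneous solution with force $t^2f$. Proposition~\ref{prop:sup} with $\Lambda=F$ gives $\|v\|_\infty\le C_\Lambda t^2F$, so $\|u\|_\infty\le C_\Lambda F$. Hence $T$ has a fixed point, and it yields a homogeneous solution. The H\"older bounds and the smoothness of every homogeneous solution follow from Proposition~\ref{prop:sup} and Lemma~\ref{lem:integral}.

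\emph{(2) Uniqueness for small forces.} Let $F\le1$, and let $u_1,u_2$ be $C^2$ velocities of degree $-1$ solving \eqref{eq:NS}. By Lemmas~\ref{lem:pressure} and~\ref{lem:integral}, both are fixed points of $T$. Proposition~\ref{prop:sup} with $\Lambda=1$ gives $\|u_i\|_\infty\le CF$. By \eqref{eq:potential},
\[
 \|u_1-u_2\|_\infty=\|\cQ(u_1-u_2,u_1)+\cQ(u_2,u_1-u_2)\|_\infty\le CF\|u_1-u_2\|_\infty .
\]
So $u_1=u_2$ as soon as $CF<1$. The pressure of degree $-2$ is then unique by Lemma~\ref{lem:pressure}.
\end{proof}

\end{document}
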